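\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\def\D{\mathcal{D}}
\def\U{\mathcal{U}}
\def\P{\mathcal{P}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}

\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}
\def\gl{\mathop{\rm gl.dim}\nolimits}
\def\pd{\mathop{\rm proj.dim}\nolimits}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ques}[Thm]{Question}

\title{On the transitivity of higher APR tilting}
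\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a $d$-hereditary algebra with an acyclic quiver, $d$-APR tilts connect all the compatible gradings of its higher preprojective algebra. We determine the orbits of $d$-APR tilting without assuming acyclicity, and we show that transitivity fails in general.

For every $d\geq2$, we construct arbitrarily many $d$-representation finite algebras which are derived equivalent and have isomorphic $(d+1)$-preprojective algebras, but no two of which are connected by $d$-APR tilts and cotilts. In particular, cut-mutation is not transitive on the compatible cuts of a selfinjective quiver with potential.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Reflections at sinks and sources are among the oldest tools in the representation theory of quivers. Any two orientations of a tree are connected by reflections \cite{BGP}, and each reflection is realized by an APR tilting module \cite{APR}. Hence the path algebras of all the orientations, which share one preprojective algebra, can be compared one vertex at a time.

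In higher Auslander--Reiten theory, path algebras are replaced by $d$-hereditary algebras \cite{IO11,HIO} and reflections by the $d$-APR tilts of Iyama--Oppermann \cite{IO11}. An orientation is replaced by a grading of the $(d+1)$-preprojective algebra $\Pi(A)$. An integer valued function $h$ on the vertices changes the degree of an arrow $x\to y$ by $h(x)-h(y)$, and we call $h$ a \emph{height function} if all the degrees remain non-negative. The new degree zero part $A_h$ is then a $d$-hereditary algebra derived equivalent to $A$. A $d$-APR tilt is the case where $h$ is the characteristic function of a source. The higher analogue of the classical theorem is therefore an affirmative answer to the following question.

\begin{Ques}\label{ques}
Let $A$ be a $d$-hereditary algebra and $h$ a height function. Can $A_h$ be obtained from $A$ by $d$-APR tilts and cotilts?
\end{Ques}

For $2$-representation finite algebras, this is the problem of connecting compatible cuts of a selfinjective quiver with potential (QP) by cut-mutations. Transitivity was proved for type $A$ by Iyama--Oppermann \cite[5.11]{IO11}, for fully compatible selfinjective QPs with enough cuts by Herschend--Iyama \cite[7.5]{HI11b}, and for type $\widetilde{A}$ by Dramburg--Gasanova \cite{DG}. See also \cite{Pas,Sod} for Postnikov diagrams and for species. The algebras in the three theorems have acyclic quivers. Higher hereditary algebras with oriented cycles do exist \cite{Tom}, and to our knowledge Question \ref{ques} has remained open for them.

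In this paper, we settle Question \ref{ques}. First, we describe the orbits. The description shows that the existence of a cycle is not by itself an obstruction.

\begin{Thm}[Theorem \ref{orbits} and Corollary \ref{criterion}]\label{introorbits}
Let $A$ be a $d$-hereditary algebra. Two height functions $h$ and $h'$ are connected by $d$-APR tilts and cotilts, up to adding a constant, if and only if $h-h'$ is constant on the set of vertices lying on oriented cycles of the quiver of $A$. In particular, all height functions are connected if and only if at most one strongly connected component of this quiver contains a cycle.
\end{Thm}

Our main result is that the criterion can fail, and that it can fail even for isomorphism classes of algebras. The failure is not repaired by reflecting a bounded number of vertices at once. To state this, we use \emph{block tilts}, in which the source is replaced by a set of vertices that no arrow enters. The $d$-APR tilts are the block tilts of size one.

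\begin{Thm}[Theorems \ref{main2RF} and \ref{mainhigher}]\label{intromain}
Let $d\geq2$ and $n,r\geq1$. There exist $d$-representation finite algebras $B_1,\ldots,B_n$ with the following properties.
\begin{enumerate}
\item They are derived equivalent, and their $(d+1)$-preprojective algebras are isomorphic. In fact, they arise from height functions for one algebra.
\item No two of them are connected by block tilts of size at most $r$ and their inverses. In particular, no two of them are connected by $d$-APR tilts and cotilts.
\end{enumerate}
\end{Thm}

Both the bound on $d$ and the presence of a bound $r$ are necessary. Indeed, hereditary algebras have acyclic quivers, and block tilts of unrestricted size always act transitively. In characteristic zero, we also give $d$-representation infinite examples for $r=1$ and every $d\geq2$.

For $d=2$, we obtain that the theorem of Herschend--Iyama does not extend to all selfinjective QPs, even if one considers only compatible cuts.

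\begin{Thm}[Corollary \ref{cuts}]
For every $n\geq1$, there exists a selfinjective QP with $n$ pairwise compatible cuts, no two of which are connected by cut-mutations. Moreover, no two of their truncated Jacobian algebras are connected by $2$-APR tilts and cotilts.
\end{Thm}

The proof uses a distance between vertices, defined as the least degree of a path in $\Pi(A)$. The distance between two vertices on cycles cannot be changed by a $d$-APR tilt. We show that a silting mutation performed at two distant places keeps these places distant (Proposition \ref{far}). We then create large strongly connected components at the two ends of a square shaped QP. For this step we need Tomonaga's theorems on mutations of higher hereditary algebras \cite[6.4, 6.10]{Tom} and the local configurations of \cite[6.6, 6.11]{Tom}, each of which produces a cycle.

\subsection*{Conventions}
We work over an algebraically closed field $k$ and put $D:=\Hom_k(-,k)$. Unless otherwise stated, algebras are finite dimensional, basic, ring-indecomposable and not semisimple, and modules are finitely generated right modules. For an algebra $A$, we write $A=\bigoplus_{x\in I}P_x$ with $P_x$ indecomposable, and $S_x$ denotes the top of $P_x$. For $X\subseteq I$, we put $P_X:=\bigoplus_{x\in X}P_x$. A path from $x$ to $y$ gives a morphism $P_x\to P_y$.

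\section{Preliminaries on higher hereditary algebras}

\subsection{Basic properties}

Let $d\geq1$ and let $A$ be an algebra with $\gl A\leq d$. We denote by $\nu$ the Serre functor of $\D^b(\md A)$, and we put
\[\nu_d:=\nu\circ[-d],\qquad\U_A:=\add\{\nu_d^mA\mid m\in\Z\}.\]

\begin{Def}\cite{IO11,HI11a,HIO}
The algebra $A$ is called
\begin{enumerate}
\item {\it $d$-representation finite} if it has a $d$-cluster tilting module.
\item {\it $l$-homogeneous} if it is $d$-representation finite and $\nu_d^{-(l-1)}A\cong DA$.
\item {\it $d$-representation infinite} if $\nu_d^{-m}A$ is a module for every $m\geq0$.
\item {\it $d$-hereditary} if it is $d$-representation finite or $d$-representation infinite.
\end{enumerate}
\end{Def}

We collect the properties that we use.

\begin{Prop}\label{basic}
Let $A$ be an algebra with $\gl A\leq d$.
\begin{enumerate}
\item We have $H^{>0}(\nu_d^{-m}A)=0$ for $m\geq0$, and $\Hom(A,\nu_d^{-m}A)=0$ for $m<0$.
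\item \cite[3.1]{IO13} $A$ is $d$-representation finite if and only if $\nu\U_A=\U_A$.
\item \cite[3.4]{HIO} If $A$ is $d$-hereditary, then $\Hom(\U_A,\U_A[i])=0$ for $i\notin d\Z$.
\item If $A$ is $d$-hereditary and $P_x$ is not injective, then $\nu_d^{-1}P_x$ is a module.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) The functor $\nu_d^{-1}=\RHom_A(DA,-)[d]$ preserves the complexes without cohomology in positive degrees. For $m<0$, Serre duality gives $\Hom(A,\nu_d^{-m}A)\cong DH^d(\nu_d^{m+1}A)=0$.

(4) By (3), the cohomology of $\nu_d^{-1}P_x$ lies in degrees $-d$ and $0$. This complex is indecomposable and $\Ext_A^{d+1}=0$, so it has cohomology in only one degree. If this degree is $-d$, then $\Ext_A^{>0}(DA,P_x)=0$, and $P_x$ is injective because its injective dimension is finite.
\end{proof}

The {\it $(d+1)$-preprojective algebra} of $A$ is the graded algebra
\[\Pi(A):=\bigoplus_{m\in\Z}\Hom(A,\nu_d^{-m}A).\]
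It need not be finite dimensional. It is the tensor algebra of $\Ext_A^d(DA,A)$ over $A$, and hence it is generated in degrees $0$ and $1$.

\subsection{Quivers with potential}

A {\it cut} of a QP $(Q,W)$ is a set $C$ of arrows such that each cycle appearing in $W$ contains exactly one arrow of $C$. Giving degree $1$ to the arrows in $C$ and degree $0$ to the others, we obtain a grading of the Jacobian algebra $\P(Q,W)$. Its degree zero part is the {\it truncated Jacobian algebra} $\P(Q,W)_C$. It has the quiver $Q\setminus C$ and the relations $\partial_cW$ for $c\in C$. Two cuts are {\it compatible} if they give the same degree to every closed walk.

A vertex $x$ is a {\it strict source} for $C$ if $C$ contains all the arrows ending at $x$ and none of the arrows starting at $x$. In this case, we obtain a new cut by removing the former arrows from $C$ and adding the latter. This operation and its inverse are called {\it cut-mutations}.

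\begin{Thm}\cite[3.11]{HI11b}\cite[6.10]{Kel}\label{HIthm}
If $\P(Q,W)$ is finite dimensional and selfinjective and $C$ is a cut, then $A:=\P(Q,W)_C$ is $2$-representation finite, and $\Pi(A)\cong\P(Q,W)$ as graded algebras. Every $2$-representation finite algebra arises in this way from a reduced QP.
\end{Thm}

\subsection{Silting mutation}\label{secmut}

Let $X\subseteq I$. For $x\in X$, take a triangle
\[P_x\to Q_x\to P_x^*\to P_x[1]\]
whose first morphism is a minimal left $(\add P_{I\setminus X})$-approximation. The left mutation of $A$ at $X$ \cite{AI} is
\[\mu_X^-(A):=P_{I\setminus X}\oplus\bigoplus_{x\in X}P_x^*.\]
The displayed summands $P_y$ and $P_x^*$ are indecomposable and pairwise non-isomorphic, so we index them by $I$ again.

\begin{Thm}\cite[4.2, 6.4, 6.10]{Tom}\label{Tomthm}
Assume $\pd S_x<d$ for every $x\in X$, and put $M:=\mu_X^-(A)$.
\begin{enumerate}
\item If $A$ is $d$-representation infinite, then $M$ is a tilting complex and $\End(M)$ is $d$-representation infinite.
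\item If $A$ is $l$-homogeneous $d$-representation finite and $\nu_d^{-l}P_X\cong P_X[d]$, then $M$ is a tilting complex and $\End(M)$ is $l$-homogeneous $d$-representation finite.
\end{enumerate}
\end{Thm}

\section{Orbits of higher APR tilting}

Throughout this section, $A$ is a $d$-hereditary algebra.

\subsection{Block tilts and height functions}

We call $X\subseteq I$ a {\it block} if $\Hom(P_{I\setminus X},P_X)=0$, that is, if no arrow of the quiver of $A$ goes from $I\setminus X$ to $X$. Tilting complexes of the following kind were introduced in \cite{IO11}; see \cite{MY} for the representation infinite case. We include a proof that covers both cases.

\begin{Lem}\label{block}
Let $X$ be a block, and put $P:=P_X$ and $Q:=P_{I\setminus X}$. Then $T:=\nu_d^{-1}P\oplus Q$ is a tilting complex, and $\Hom(\nu_d^{-1}P,Q)=0$. If $A$ is $d$-representation finite (resp.\ infinite), then so is $\End(T)$.
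\end{Lem}
\begin{proof}
For every $i$, we have $\Hom(\nu_d^{-1}P,Q[i])\cong D\Hom(Q,P[d-i])=0$. Next, take $x\in X$ and $i\neq0$. If $P_x$ is not injective, then $\Hom(Q,\nu_d^{-1}P_x[i])=0$ by Proposition \ref{basic}(4). If $P_x\cong\nu P_y$, then $\Hom(P_y,P_x)\neq0$, so $y\in X$. Since $\nu_d^{-1}P_x\cong P_y[d]$, we obtain the same vanishing. Thus $\Hom(T,T[i])=0$ for $i\neq0$.

The algebra $A$ is triangular with diagonal blocks $\End(P)$ and $\End(Q)$, so $\End(Q)$ has finite global dimension. Hence $\thick Q$ is admissible, and its right orthogonal is $\thick P$. By Serre duality, its left orthogonal is $\thick\nu^{-1}P$. Therefore $T$ generates $\D^b(\md A)$, and $T$ is tilting.

Put $B:=\End(T)$. For $m\geq1$, the space $\Hom(T,\nu_d^{-m}T[i])$ is a direct sum of direct summands of spaces $H^i(\nu_d^{-m'}A)$ with $m'\geq0$. Taking $m=1$ and $i>0$, we obtain $\Ext_B^{>d}(DB,B)=0$. As $\gl B$ is finite, this gives $\gl B\leq d$. If $A$ is $d$-representation infinite, the same spaces vanish for all $i\neq0$, so $B$ is $d$-representation infinite. If $A$ is $d$-representation finite, then $\add\{\nu_d^mT\mid m\in\Z\}=\U_A$ is stable under $\nu$, and Proposition \ref{basic}(2) applies to $B$.
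\end{proof}

\begin{Def}
We call $\End(T)$ in Lemma \ref{block} a {\it block tilt} of $A$ of {\it size} $\#X$. For $r\geq1$, {\it $r$-equivalence} is the equivalence relation on the isomorphism classes of $d$-hereditary algebras generated by block tilts of size at most $r$.
\end{Def}

The quiver of $A$ has no loops \cite{Len,Igu}. Hence $\{x\}$ is a block if and only if $P_x$ is simple, and the block tilts of size one are exactly the $d$-APR tilts. Since $d$-APR cotilts are their inverses, two algebras are $1$-equivalent if and only if they are connected by $d$-APR tilts and cotilts.

Next, we introduce the distance.

\begin{Def}
A {\it chain} from $x$ to $y$ is a sequence $x=x_0,x_1,\ldots,x_t=y$ in $I$, where $t\geq0$, together with integers $m_1,\ldots,m_t$ such that
\[\Hom(P_{x_{s-1}},\nu_d^{-m_s}P_{x_s})\neq0\qquad(1\leq s\leq t).\]
Its {\it degree} is $m_1+\cdots+m_t$. We denote by $\dist(x,y)=\dist_A(x,y)$ the infimum of the degrees of chains from $x$ to $y$. For subsets $Y,Y'\subseteq I$, we denote by $\dist(Y,Y')$ the minimum of $\dist(y,y')$ over $y\in Y$ and $y'\in Y'$.
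\end{Def}

Each $m_s$ is non-negative by Proposition \ref{basic}(1), and $\dist$ satisfies the triangle inequality. It is not symmetric in general. Equivalently, $\dist(x,y)$ is the least degree of a path from $x$ to $y$ in the graded quiver of $\Pi(A)$. In particular, $\dist(x,y)=\dist(y,x)=0$ holds if and only if $x$ and $y$ lie in the same strongly connected component of the quiver of $A$. From now on, we simply call these the {\it components} of $A$. Every block is a union of components.

\begin{Lem}
We have $\dist(x,y)<\infty$ for all $x,y\in I$.
\end{Lem}
\begin{proof}
Fix $x$ and put $X:=\{y\in I\mid\dist(x,y)=\infty\}$. Then $\Hom(P_{I\setminus X},\nu_d^{-m}P_X)=0$ for all $m$. Thus $X$ is a block, and there are no non-zero morphisms in either direction between the two summands $\nu_d^{-1}P_X$ and $P_{I\setminus X}$ of the tilting complex in Lemma \ref{block}. Since $A$ is ring-indecomposable and $x\notin X$, we obtain $X=\emptyset$.
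\end{proof}

The following notion is analogous to the height functions of orientations and perfect matchings of graphs \cite{Pro}.

\begin{Def}
A function $h\colon I\to\Z$ is a {\it height function} if $h(y)-h(x)\leq\dist(x,y)$ holds for all $x,y\in I$. For such $h$, we put
\[T_h:=\bigoplus_{x\in I}\nu_d^{-h(x)}P_x\qquad\text{and}\qquad A_h:=\End(T_h).\]
\end{Def}

Constant functions and the functions $\dist(x,-)$ are height functions. So are the maximum and the minimum of two height functions. The characteristic function $\one_X$ is a height function if and only if $X$ is a block.

\begin{Prop}\label{height}
Let $h$ be a height function.
\begin{enumerate}
\item $T_h$ is a tilting complex. If $A$ is $d$-representation finite (resp.\ infinite), then so is $A_h$.
\item $\Pi(A_h)$ is obtained from $\Pi(A)$ by adding $h(x)-h(y)$ to the degree of every path from $x$ to $y$. In particular, we have
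\[\dist_{A_h}(x,y)=\dist_A(x,y)+h(x)-h(y),\]
and $A$ and $A_h$ have the same components.
\end{enumerate}
\end{Prop}
\begin{proof}
Derived equivalences commute with Serre functors, and we have
\[\Hom(\nu_d^{-h(x)}P_x,\nu_d^{-m}\nu_d^{-h(y)}P_y)\cong\Hom(P_x,\nu_d^{-(m-h(x)+h(y))}P_y).\]
Hence (2) holds for every $h$ for which (1) holds.

We prove (1) by induction on $\max h-\min h$, the constant case being clear. Let $X$ be the set where $h$ attains its maximum. For $x\in X$ and $y\notin X$, we have $\dist(y,x)\geq h(x)-h(y)>0$, so $X$ is a block. By Lemma \ref{block}, (1) and (2) hold for $\one_X$. Then $h-\one_X$ is a height function for $A_{\one_X}$, and the associated complex corresponds to $T_h$ under the derived equivalence. The induction hypothesis applies to it.
\end{proof}

\subsection{Classification of the orbits}

By Proposition \ref{height}, if $X$ is a block of $A_h$, then $h+\one_X$ is a height function for $A$, and $A_{h+\one_X}$ is the block tilt of $A_h$ at $X$. Let $\sim_r$ be the equivalence relation on the height functions generated by
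\[h\sim_rh+1\qquad\text{and}\qquad h\sim_rh+\one_X\quad(X\text{ is a block of }A_h\text{ with }\#X\leq r).\]
We denote by $Z_r(A)\subseteq I$ the union of the components with more than $r$ vertices. Note that $Z_1(A)$ is the set of vertices lying on oriented cycles.

\begin{Thm}\label{orbits}
For height functions $h$ and $h'$, the following conditions are equivalent.
\begin{enumerate}
\item $h\sim_rh'$.
\item $h-h'$ is constant on $Z_r(A)$.
\end{enumerate}
\end{Thm}
\begin{proof}
(1)$\Rightarrow$(2) A block with at most $r$ vertices is a union of components, so it does not meet $Z_r(A)$.

(2)$\Rightarrow$(1) Adding a constant, we may assume $h=h'$ on $Z_r(A)$. Comparing both functions with $\max(h,h')$, we may also assume $h\leq h'$. We use induction on $\sum_x(h'(x)-h(x))$. Suppose that $Y:=\{x\in I\mid h(x)<h'(x)\}$ is non-empty. If $x\in Y$ and $\dist_{A_h}(y,x)=0$, then
\[0\leq\dist_{A_{h'}}(y,x)=(h'-h)(y)-(h'-h)(x),\]
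and hence $y\in Y$. Thus $Y$ is a block of $A_h$. Among the components contained in $Y$, choose one, say $X$, which receives no arrow from another component. Then $X$ is a block of $A_h$, and $\#X\leq r$ since $Y\cap Z_r(A)=\emptyset$. We obtain $h\sim_rh+\one_X\leq h'$, and the induction hypothesis applies.
\end{proof}

\begin{Cor}\label{criterion}
All the height functions for $A$ are equivalent under $\sim_r$ if and only if $A$ has at most one component with more than $r$ vertices.
\end{Cor}
\begin{proof}
Every height function is constant on each component, which proves the ``if'' part. Conversely, suppose that $x,y\in Z_r(A)$ lie in different components. We may assume $\dist(x,y)>0$. Then $\dist(x,-)$ is not constant on $Z_r(A)$, so it is not equivalent to $0$.
\end{proof}

Inequivalent height functions may still give isomorphic algebras. To distinguish algebras, we use the integer
\[\delta_r(A):=\sum_{x,y\in Z_r(A)}\dist_A(x,y)^2.\]
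It depends only on the isomorphism class of $A$. A block with at most $r$ vertices does not meet $Z_r(A)$, so Proposition \ref{height}(2) shows that $\delta_r$ is an invariant of $r$-equivalence.

\begin{Def}
We say that $A$ is {\it $(r,g)$-separated}, where $g\geq1$, if $Z_r(A)$ is the disjoint union of two non-empty sets $Z'$ and $Z''$ with $\dist(Z',Z'')\geq g$.
\end{Def}

\begin{Prop}\label{many}
If $A$ is $(r,2n-1)$-separated, then there exist $n$ height functions $h$ for which the algebras $A_h$ are pairwise not $r$-equivalent.
\end{Prop}
\begin{proof}
For $0\leq t\leq2n-1$, put $h_t(y):=\min\{t,\dist(Z',\{y\})\}$. This is a minimum of height functions, and hence a height function. It is $0$ on $Z'$ and $t$ on $Z''$. By Proposition \ref{height}(2), $\delta_r(A_{h_t})$ is a quadratic polynomial in $t$ with leading coefficient $2\cdot\#Z'\cdot\#Z''\neq0$. It takes each value at most twice, so it takes at least $n$ values.
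\end{proof}

\section{Silting mutations at distant vertices}

In this section, we show how to obtain separated algebras from acyclic ones. Let $d\geq2$, let $A$ be a $d$-hereditary algebra with an acyclic quiver, and let $X\subseteq I$. We use the notation of Subsection \ref{secmut}, and we assume that $M:=\mu_X^-(A)$ is tilting and that $B:=\End(M)$ is $d$-hereditary.

First, we record how to find non-zero morphisms between the summands of $M$.

\begin{Lem}\label{maps}
Let $x\in X$ and $y\notin X$.
\begin{enumerate}
\item Assume that $\Hom(P_x,P_y)\neq0$ and that every path from $x$ to $y$ has all its inner vertices in $X$. Then $P_y\in\add Q_x$.
\item If $P_y\in\add Q_x$, then $\Hom(P_y,P_x^*)\neq0$.
\item If $\dim\Hom(Q_x,P_y)>\dim\Hom(P_x,P_y)$, then $\Hom(P_x^*,P_y)\neq0$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) A non-zero morphism $P_x\to P_y$ factors through $Q_x$. Thus some summand $P_z$ of $Q_x$ lies on a path from $x$ to $y$. Since $z\notin X$, we have $z=y$.

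(2) The morphism $P_x\to Q_x$ is radical, so a split monomorphism $P_y\to Q_x$ does not factor through it. Its composite with $Q_x\to P_x^*$ is therefore non-zero.

(3) This follows from the exact sequence $\Hom(P_x^*,P_y)\to\Hom(Q_x,P_y)\to\Hom(P_x,P_y)$.
\end{proof}

For $x\in X$, put $N(x):=\{x\}\cup\{y\in I\mid P_y\in\add Q_x\}$. For $x\notin X$, put $N(x):=\{x\}$. For a subset $Y\subseteq I$, let $N(Y)$ be the union of $N(y)$ over $y\in Y$.

\begin{Prop}\label{far}
Let $X=X'\sqcup X''$ and $r,g\geq1$. Assume the following conditions.
\begin{enumerate}
\item $\dist_A(N(X'),N(X''))\geq g$.
\item Each of $X'$ and $X''$ meets $Z_r(B)$.
\end{enumerate}
Then $B$ is $(r,g)$-separated.
\end{Prop}
\begin{proof}
Write $M=\bigoplus_{x\in I}M_x$, and suppose $\Hom(M_x,\nu_d^{-m}M_y)\neq0$. By the defining triangles, there are $x_1\in N(x)$, $y_1\in N(y)$ and $e\in\{-1,0,1\}$ such that $\Hom(P_{x_1},\nu_d^{-m}P_{y_1}[e])\neq0$. Since $d\geq2$, Proposition \ref{basic}(3) gives $e=0$. Therefore
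\begin{equation}\label{step}
\dist_A(N(x),N(y))\leq m.
\end{equation}

Consider a chain for $B$ from $X'$ to $X''$. It contains a subchain from $X'$ to $X''$ whose inner vertices are outside $X$, and passing to it does not increase the degree. Each inner vertex $y$ satisfies $N(y)=\{y\}$. Thus \eqref{step} and the triangle inequality show that the degree is at least $\dist_A(N(X'),N(X''))$. This proves $\dist_B(X',X'')\geq g$.

Every component of $B$ with more than one vertex meets $X$. Indeed, a component disjoint from $X$ would give a closed chain of degree $0$ through distinct vertices for $A$, whose quiver is acyclic. Let $Z'$ (resp.\ $Z''$) be the union of the components contained in $Z_r(B)$ which meet $X'$ (resp.\ $X''$). Then $Z_r(B)=Z'\cup Z''$, and both sets are non-empty by (2). Distances within a component are zero, so
\[\dist_B(Z',Z'')\geq\dist_B(X',X'')\geq g.\]
In particular, $Z'$ and $Z''$ are disjoint.
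\end{proof}

\section{Counterexamples to transitivity}

\subsection{$2$-representation finite algebras}\label{sec2RF}

Fix $n,r\geq1$, and put
\[m:=2n+2\qquad\text{and}\qquad s:=m+4r-2.\]
We define a quiver $Q$ on the vertex set $I:=\{(i,j)\in\Z^2\mid|i|,|j|\leq s\}$. Put $I_+:=\{(i,j)\in I\mid i\geq j\}$ and $I_-:=\{(i,j)\in I\mid i\leq j\}$. For each sign $\varepsilon=\pm$, we draw the arrows
\[v\to v+\varepsilon(1,0),\qquad v\to v+\varepsilon(0,1),\qquad v\to v-\varepsilon(1,1)\]
whenever both ends lie in $I_\varepsilon$, except that arrows of the third kind are omitted on the line $i=j$. We call the arrows of the third kind {\it diagonal}.

Each unit square along the line $i=j$ is an oriented $4$-cycle, and every other unit square is divided into two oriented triangles. We call these cycles {\it faces}. Let $W$ be the sum of the clockwise faces minus the sum of the anticlockwise faces. The half-turn $\sigma(v):=-v$ is an automorphism of $(Q,W)$. Thus $(Q,W)$ is a symmetric square shaped QP in the sense of \cite[Subsection 9.3]{HI11b}. By \cite[9.9]{HI11b}, it is selfinjective with Nakayama permutation $\sigma$.

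We give {\it weight} $2$ to the diagonal arrows and weight $1$ to the others. Then every face has weight $4$. Put $p(i,j):=i+j$. Observe that an arrow $a$ changes $p$ by $\pm\wt(a)$.

Next, we choose a cut. Define the set of {\it centres} by
\[O':=\{(m+4t,m+4t)\mid0\leq t<r\},\qquad O'':=\sigma(O'),\qquad O:=O'\sqcup O''.\]
For $o\in O$ and $\varepsilon=\pm$, put
\begin{align*}
u_o^\varepsilon&:=o+\varepsilon(2,1),&x_o^\varepsilon&:=o+\varepsilon(1,0),\\
y_o^\varepsilon&:=o+\varepsilon(0,-1),&w_o^\varepsilon&:=o+\varepsilon(-1,-2).
\end{align*}
These vertices are pairwise distinct, and we have diagonal arrows $u_o^\varepsilon\to x_o^\varepsilon\to y_o^\varepsilon\to w_o^\varepsilon$.

Let $\psi_0\colon I\to\{1,2,3,4\}$ be determined by $\psi_0\equiv\varepsilon p\pmod4$ on $I_\varepsilon$. This is consistent on the line $i=j$, where $p$ is even. Since $m$ is even, $p(o)$ is divisible by $4$, and hence $\psi_0(w_o^\varepsilon)=1$. Define $\psi\colon I\to\{1,\ldots,5\}$ by putting $\psi:=5$ at all the vertices $w_o^\varepsilon$ and $\psi:=\psi_0$ elsewhere. Let $C$ be the set of arrows along which $\psi$ decreases.

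The following picture shows the $5\times5$ square around a centre. The labels are the values of $\psi$, and the arrows in $C$ are dotted. The vertices $x_o^\pm$ and $y_o^\pm$ are boxed. The mutation at these four vertices is the local configuration of \cite[6.11]{Tom}.
\[
\begin{tikzcd}[row sep=1.8em, column sep=1.8em]
4 \arrow[d,dotted]
 & 3 \arrow[l] \arrow[d]
 & 2 \arrow[l] \arrow[d]
 & 5 \arrow[l,dotted] \arrow[d,dotted]
 & 4 \arrow[l] \\
1 \arrow[d] \arrow[ur]
 & 4 \arrow[l,dotted] \arrow[d,dotted] \arrow[ur,dotted]
 & \boxed{3} \arrow[l] \arrow[d] \arrow[ur]
 & 2 \arrow[l] \arrow[r]
 & 3 \arrow[u] \arrow[dl,dotted] \\
2 \arrow[d] \arrow[ur]
 & \boxed{1} \arrow[l] \arrow[d] \arrow[ur]
 & 4 \arrow[l,dotted] \arrow[r,dotted]
 & \boxed{1} \arrow[r] \arrow[u] \arrow[dl]
 & 2 \arrow[u] \arrow[dl] \\
3 \arrow[d] \arrow[ur,dotted]
 & 2 \arrow[l] \arrow[r]
 & \boxed{3} \arrow[r] \arrow[u] \arrow[dl]
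 & 4 \arrow[r,dotted] \arrow[u,dotted] \arrow[dl,dotted]
 & 1 \arrow[u] \arrow[dl] \\
4 \arrow[r]
 & 5 \arrow[r,dotted] \arrow[u,dotted]
 & 2 \arrow[r] \arrow[u]
 & 3 \arrow[r] \arrow[u]
 & 4 \arrow[u,dotted]
\end{tikzcd}
\]

\begin{Lem}\label{cutlemma}
The set $C$ is a cut of $(Q,W)$ and is stable under $\sigma$. A path in $Q$ from $v$ to $v'$ containing $e$ arrows of $C$ has weight
\begin{equation}\label{weight}
4e+\psi(v')-\psi(v).
\end{equation}
\end{Lem}
\begin{proof}
Along an arrow $a$, the change of $\psi_0$ is congruent to $\wt(a)$ modulo $4$ and lies between $-3$ and $3$. Hence it is $\wt(a)$ or $\wt(a)-4$. At a vertex with $\psi_0=1$, the change is $\wt(a)-4$ for the incoming arrows and $\wt(a)$ for the outgoing arrows. Raising the value at this vertex to $5$ interchanges the two possibilities. No two vertices with $\psi_0=1$ are adjacent, so the change of $\psi$ along $a$ is $\wt(a)-4$ if $a\in C$ and $\wt(a)$ otherwise. This proves \eqref{weight}. Applying it to a face, we obtain $e=1$. Finally, $\psi\circ\sigma=\psi$ holds by construction.
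\end{proof}

By Theorem \ref{HIthm}, the algebra $A:=\P(Q,W)_C$ is $2$-representation finite. Its quiver $Q\setminus C$ is acyclic, since $\psi$ increases along every arrow. We mutate $A$ at
\[X:=X'\sqcup X'',\qquad X':=\{x_o^\pm,y_o^\pm\mid o\in O'\},\qquad X'':=\{x_o^\pm,y_o^\pm\mid o\in O''\}.\]

\begin{Lem}\label{isRF}
The complex $M:=\mu_X^-(A)$ is tilting, and $B:=\End(M)$ is an $l$-homogeneous $2$-representation finite algebra for some $l\geq2$.
\end{Lem}
\begin{proof}
First, we check that $A$ is homogeneous; see also \cite[2.3]{HI11a}. Since the Nakayama permutation of $\Pi(A)$ is the involution $\sigma$, there are integers $l_v\geq1$ with
\[\nu P_v\cong\nu_2^{-(l_v-1)}P_{\sigma v}\qquad(v\in I).\]
An arrow $v\to v'$ of degree $e$ is an irreducible morphism $P_v\to\nu_2^{-e}P_{v'}$ in $\U_A$. Applying $\nu$, we obtain an irreducible morphism $P_{\sigma v}\to\nu_2^{-(e+l_{v'}-l_v)}P_{\sigma v'}$. There is only one arrow $\sigma v\to\sigma v'$, and it has degree $e$. Hence $l_v=l_{v'}$. Since $Q$ is connected, all the $l_v$ are equal to one integer $l$, and $A$ is $l$-homogeneous. We have $l\geq2$ because $A$ has finite global dimension and is not semisimple. Moreover, $\nu_2^{-l}P_{\sigma v}\cong P_v[2]$ holds. As $\sigma(X)=X$, we obtain $\nu_2^{-l}P_X\cong P_X[2]$.

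We have $\psi(x_o^\varepsilon)=1$, and the three arrows starting at $x_o^\varepsilon$ end at vertices with $\psi=2,2,3$. We have $\psi(y_o^\varepsilon)=3$, and the three arrows starting at $y_o^\varepsilon$ end at vertices with $\psi=4,4,5$. Thus no arrow of $C$ starts in $X$. The relation $\partial_cW$ ends at the source of $c$, so no relation of $A$ ends in $X$. Hence $\pd S_v\leq1$ for every $v\in X$, and Theorem \ref{Tomthm}(2) applies.
\end{proof}

Now we find the cycles in the quiver of $B$.

\begin{Lem}\label{cycle}
For every $o\in O$, the vertices $x_o^+$, $x_o^-$, $o+(2,2)$ and $o-(2,2)$ lie in one component of $B$.
\end{Lem}
\begin{proof}
We drop the subscript $o$. It suffices to find, for each $\varepsilon=\pm$, non-zero morphisms
\begin{equation}\label{half}
P_{w^\varepsilon}\to P^*_{x^\varepsilon}\to P_{u^\varepsilon}\to P_{o+\varepsilon(2,2)}\to P_{w^{-\varepsilon}},
\end{equation}
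since the two sequences together form a closed chain of degree $0$ for $B$. We treat $\varepsilon=+$ and omit the sign. For $\varepsilon=-$, one replaces $p$ by $-p$ and negates all the displacement vectors.

A path from $x$ to $w$ in $Q\setminus C$ has weight $4$ by \eqref{weight}, and it lowers $p$ by $4$. Hence each of its arrows lowers $p$. At a vertex $(i,j)$ with $i>j$, only the diagonal arrow does so. Thus $x\to y\to w$ is the only such path. Every term of a relation of $A$ is a part of a face and has length at least two, and no face contains two diagonal arrows. Therefore this path is non-zero in $A$. Since $y\in X$, Lemma \ref{maps}(1) and (2) give $\Hom(P_w,P_x^*)\neq0$.

Put $b:=o+(2,0)$ and $b':=o+(1,1)$, which are not in $X$. By \eqref{weight}, the arrows $x\to b$ and $x\to b'$ are the only paths in $Q\setminus C$ with these ends. Hence $P_b\oplus P_{b'}\in\add Q_x$ by Lemma \ref{maps}(1). The arrows $b\to u$ and $b'\to u$ are not in $C$, so $\dim\Hom(Q_x,P_u)\geq2$. On the other hand, a path from $x$ to $u$ in $Q\setminus C$ has weight $2$ and raises $p$ by $2$. It is therefore $x\to b\to u$ or $x\to b'\to u$. These two paths are identified by the relation $\partial_cW$, where $c\in C$ is the diagonal arrow $u\to x$. Thus $\dim\Hom(P_x,P_u)\leq1$, and Lemma \ref{maps}(3) gives $\Hom(P_x^*,P_u)\neq0$.

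The last two morphisms in \eqref{half} are the arrows $u\to o+(2,2)\to w^-$. They are not in $C$, because $\psi$ takes the values $3,4,5$ on these vertices.
\end{proof}

We are ready to prove the main theorem for $d=2$.

\begin{Thm}\label{main2RF}
The $2$-representation finite algebra $B$ is $(r,2n-1)$-separated. Consequently, there exist $n$ height functions $h$ for $B$ such that the algebras $B_h$ are pairwise not $r$-equivalent. These algebras are $2$-representation finite and derived equivalent, and their $3$-preprojective algebras are isomorphic.
\end{Thm}
\begin{proof}
We check the two conditions in Proposition \ref{far}.

Consecutive centres in $O'$ differ by $(4,4)$. By Lemma \ref{cycle}, the $r+1$ vertices of the form $o\pm(2,2)$ with $o\in O'$ lie in a single component of $B$, and this component meets $X'$. The same holds for $O''$ and $X''$. This proves the condition (2).

We have $p\geq2m-1$ on $X'$. Every vertex of $N(X')$ is the end of a path in $Q\setminus C$ starting in $X'$, and such a path has weight at most $4$ by \eqref{weight}. Hence $p\geq2m-5$ on $N(X')$. Similarly, $p\leq-2m+5$ on $N(X'')$. Thus a path in $Q$ from $N(X')$ to $N(X'')$ has weight at least $4m-10$. If its degree is $e$, then \eqref{weight} gives $4e+4\geq4m-10$, and hence $e\geq m-3=2n-1$. This proves the condition (1) with $g=2n-1$.

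Therefore $B$ is $(r,2n-1)$-separated. The remaining assertions follow from Propositions \ref{many} and \ref{height}.
\end{proof}

In terms of QPs, the result reads as follows.

\begin{Cor}\label{cuts}
For every $n\geq1$, there exists a selfinjective QP with pairwise compatible cuts $C_1,\ldots,C_n$ such that no two of them are connected by cut-mutations, and no two of their truncated Jacobian algebras are connected by $2$-APR tilts and cotilts.
\end{Cor}
\begin{proof}
Take $B$ as above with $r=1$. By Theorem \ref{HIthm}, we have $\Pi(B)\cong\P(Q',W')$ for a reduced selfinjective QP $(Q',W')$, where the grading is given by a cut $C'$.

Let $h$ be a height function for $B$. By Proposition \ref{height}(2), $\Pi(B_h)$ is the same algebra with the degree of each arrow $x\to y$ shifted by $h(x)-h(y)$. The arrows form a minimal system of homogeneous generators over the vertices, and $\Pi(B_h)$ is generated in degrees $0$ and $1$. Hence every arrow has new degree $0$ or $1$. The degrees of closed walks are unchanged. Thus the arrows of new degree $1$ form a cut $C_h$ compatible with $C'$, and $\P(Q',W')_{C_h}\cong B_h$.

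A strict source $x$ for $C_h$ is a source of the quiver of $B_h$, and the cut-mutation at $x$ gives $C_{h+\one_x}$. Likewise, an inverse cut-mutation at $x$ gives $C_{h-\one_x}$. Therefore cuts connected to $C_h$ by cut-mutations have truncated Jacobian algebras $1$-equivalent to $B_h$. The assertion now follows from Theorem \ref{main2RF}.
\end{proof}

\subsection{$2$-representation infinite algebras}

In this subsection, we assume that $k$ has characteristic zero. Fix $n\geq1$ and consider the abelian group
\[I:=\{(i,j)\in\Z/4\Z\times\Z/16n\Z\mid i\equiv j\bmod2\}.\]
Let $Q$ be the quiver on $I$ with arrows
\[\alpha\colon v\to v+(1,1),\qquad\beta\colon v\to v+(1,-1),\qquad\gamma\colon v\to v+(2,0)\]
of weights $1,1,2$, respectively. This is the McKay quiver of a finite abelian subgroup of $\mathrm{SL}_3(k)$. Let $\Pi$ be its path algebra modulo the commutativity relations. Let $\psi(i,j)\in\{0,1,2,3\}$ be the representative of $i$. We give degree $1$ to the arrows along which $\psi$ decreases, and degree $0$ to the others.

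The formula \eqref{weight} holds again. In particular, each cycle of length three formed by $\alpha$, $\beta$ and $\gamma$ has degree $1$, and the arrows of degree $0$ form an acyclic quiver. By \cite[5.6]{HIO}, the degree zero part $A$ of $\Pi$ is a $2$-representation infinite algebra of type $\widetilde{A}$, and $\Pi(A)\cong\Pi$ as graded algebras.

Put $X':=\{(0,0)\}$, $X'':=\{(0,8n)\}$ and $X:=X'\sqcup X''$. Both vertices of $X$ are sources of the quiver of $A$, so the corresponding simple modules are projective. By Theorem \ref{Tomthm}(1), $\mu_X^-(A)$ is tilting and $B:=\End(\mu_X^-(A))$ is $2$-representation infinite. Near each of the two vertices, this is the mutation in \cite[6.6]{Tom}.

\begin{Prop}\label{main2RI}
The algebra $B$ is $(1,2n-1)$-separated.
\end{Prop}
\begin{proof}
Let $x\in X$ and put $u:=x+(2,0)$. No path starting at $x$ reaches the other vertex of $X$. Hence the minimal approximation is given by the three arrows starting at $x$, and
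\[Q_x=P_{x+(1,1)}\oplus P_{x+(1,-1)}\oplus P_u.\]
We have $\dim\Hom(Q_x,P_u)=3$, whereas $\Hom(P_x,P_u)$ is spanned by $\alpha\beta=\beta\alpha$ and $\gamma$. By Lemma \ref{maps}(2) and (3), $x$ and $u$ lie in the same component of $B$. Thus $x\in Z_1(B)$.

An arrow changes the second coordinate by at most its weight. Hence a path from $N(X')$ to $N(X'')$ has weight at least $8n-2$. If its degree is $e$, then $4e+3\geq8n-2$ by \eqref{weight}, so $e\geq2n-1$. Proposition \ref{far} gives the assertion.
\end{proof}

\subsection{Higher dimensions}

Finally, we pass to arbitrary $d$ by taking tensor products.

\begin{Lem}\label{tensor}
Let $d\geq3$, let $B$ be an $(r,g)$-separated $2$-hereditary algebra, and let $H$ be an algebra with an acyclic quiver and $\gl H\leq d-2$. If $B\otimes_kH$ is $d$-hereditary, then it is $(r,g)$-separated.
\end{Lem}
\begin{proof}
Let $J$ be the vertex set of $H$. The quiver of $B\otimes H$ is the product of the two quivers. Since that of $H$ is acyclic, the components of $B\otimes H$ are the sets $K\times\{a\}$, where $K$ is a component of $B$ and $a\in J$. Hence $Z_r(B\otimes H)=Z_r(B)\times J$.

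For $t\geq0$, we have $\nu_d^{-t}(P_y\otimes P_b)\cong\nu_2^{-t}P_y\otimes\nu_{d-2}^{-t}P_b$. Neither factor has cohomology in positive degrees, so the K\"unneth formula gives
\[\Hom(P_x\otimes P_a,\nu_d^{-t}(P_y\otimes P_b))\cong\Hom(P_x,\nu_2^{-t}P_y)\otimes\Hom(P_a,\nu_{d-2}^{-t}P_b).\]
Thus every chain for $B\otimes H$ projects to a chain for $B$ of the same degree. If $Z_r(B)=Z'\sqcup Z''$ with $\dist_B(Z',Z'')\geq g$, we obtain $\dist_{B\otimes H}(Z'\times J,Z''\times J)\geq g$.
\end{proof}

\begin{Thm}\label{mainhigher}
Let $d\geq2$ and $n,r\geq1$.
\begin{enumerate}
\item There exist a $d$-representation finite algebra $\Lambda$ and height functions $h_1,\ldots,h_n$ such that the algebras $\Lambda_{h_i}$ are pairwise not $r$-equivalent.
\item If $k$ has characteristic zero, then there exist a $d$-representation infinite algebra $\Lambda$ and height functions $h_1,\ldots,h_n$ such that the algebras $\Lambda_{h_i}$ are pairwise not $1$-equivalent.
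\end{enumerate}
In both cases, the algebras $\Lambda_{h_i}$ are derived equivalent and have isomorphic $(d+1)$-preprojective algebras.
\end{Thm}
\begin{proof}
By Propositions \ref{height} and \ref{many}, it suffices to find an $(r,2n-1)$-separated algebra $\Lambda$ of the required type, where $r=1$ in (2). For $d=2$, this is done in Theorem \ref{main2RF} and Proposition \ref{main2RI}. Assume $d\geq3$.

(1) Let $B$ be the $l$-homogeneous algebra in Theorem \ref{main2RF}. Orient the Dynkin diagram $A_{2l-1}$ symmetrically with respect to its middle vertex. Its path algebra is $l$-homogeneous $1$-representation finite. Let $H$ be the tensor product of $d-2$ copies of this path algebra. By \cite[1.5]{HI11a}, a tensor product of $l$-homogeneous $d_i$-representation finite algebras is $(\sum_id_i)$-representation finite. Thus $\Lambda:=B\otimes H$ is $d$-representation finite, and Lemma \ref{tensor} applies.

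(2) Let $B$ be the algebra in Proposition \ref{main2RI}, and let $H$ be the tensor product of $d-2$ copies of the Kronecker algebra. By \cite[2.10]{HIO}, a tensor product of $d_i$-representation infinite algebras is $(\sum_id_i)$-representation infinite. Thus $\Lambda:=B\otimes H$ is $d$-representation infinite, and Lemma \ref{tensor} applies.
\end{proof}

\end{document}
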